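\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\def\Prob{\mathsf{P}}
\def\Expect{\mathsf{E}}
\def\clP{\mathcal{P}}
\def\clE{\mathcal{E}}
\def\dist{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Exactly Minimax Robust Sequential Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential tests between two hypotheses are usually judged by the Bayesian criterion or by the Wald--Wolfowitz criterion. This paper studies both when the two distributions are known only to lie in uncertainty classes. For this problem Huber proposed in 1965 the sequential probability ratio test designed for the least favorable distributions (LFDs). He observed that the LFDs need not maximize its expected sample size, and the test has since been known to be minimax only asymptotically. We prove exact minimax theorems for it. Under the Bayesian criterion the test is minimax for every prior and every choice of costs whenever the classes are jointly stochastically bounded, even if the distribution of each observation is chosen adaptively. The result extends to every sequential decision problem with nonnegative costs, finitely many actions and a two-valued hidden Markov state. Under the Wald--Wolfowitz criterion we treat contamination and total variation neighborhoods with a mild smoothness condition. The test minimizes both worst-case expected sample sizes exactly, for all large thresholds outside a set whose measure beyond level $A$ is exponentially small in $A$. We also show that there are arbitrarily large thresholds at which the LFDs are not least favorable.
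\end{abstract}

\section{Introduction}
In sequential detection one observes data until there is enough evidence to choose between two hypotheses. The subject began with Wald's work on sampling inspection \cite{wald47}. Its central procedure, the sequential probability ratio test (SPRT), stops when the log-likelihood ratio leaves an interval. Tests of this kind are used in clinical trials, radar, spectrum sensing and online experiments.

When both distributions are known, the SPRT is optimal in two senses. It minimizes the Bayes risk, which adds the cost of sampling to the cost of errors \cite{abg49,ww48}. It also minimizes both expected sample sizes among tests whose error probabilities are no larger \cite{ww48}. We ask whether these two properties survive, in minimax form, when each distribution is known only to belong to a class.

For a fixed sample size the corresponding question was answered by Huber \cite{huber65} and by Huber and Strassen \cite{hs73}. Many classes contain a pair of least favorable distributions (LFDs), and the likelihood ratio test for that pair is exactly minimax. Huber also considered the SPRT for the LFDs. He showed that the LFDs maximize its error probabilities, but need not maximize its expected sample sizes. He therefore obtained a minimax property only in the limit of small error probabilities; see also \cite[Ch.~10]{hr09}. Quang \cite{quang85} proved an asymptotic result for shrinking neighborhoods. Fau{\ss}, Zoubir and Poor \cite{fzp20,fzp21} gave sufficient conditions for exact minimaxity in a different model. There the distributions may change with the history, and the sample size is evaluated under a separately chosen distribution. Their LFDs depend on the current test statistic and are specified through integral equations. To our knowledge, the gap left by Huber for his own test has remained open.

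The situation is better in the neighboring problem of quickest change detection. Unnikrishnan, Veeravalli and Meyn \cite{uvm11} showed that the CUSUM rule for the LFDs is exactly minimax under Lorden's criterion, and this paper is built on their argument. The rule is optimal when the LFDs are the true distributions. Every other distribution moves the log-likelihood ratios stochastically in the favorable direction, and the stopping time is a monotone function of these ratios. They point out that the last step fails for a sequential test, and also for the Bayesian change detection problem when the pre-change distribution is uncertain. The later results that we know of for composite pre-change classes outside Lorden's setting, for classes without LFDs, or for controlled observations are asymptotic; see, for example, \cite{mf17,rr26,lb26}.

We restore the missing monotonicity in two ways. Under the Bayesian criterion, the sample size is not monotone in the log-likelihood ratios, but the risk is, because the rule is optimal. This gives an exact saddle point for all parameter values, in a model that also covers change detection and sequential design. The monotonicity itself is a familiar property of proper scoring rules \cite{savage71}; what is new is its use to identify LFDs for sequential problems.

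Under the Wald--Wolfowitz criterion we measure how much monotonicity fails. A departure from the LFDs shortens the test on most paths and lengthens it on a few. We bound both effects linearly in the size of the departure, and show that the first outweighs the second at all but an exponentially small set of large thresholds. This yields exact minimaxity, with no remainder term. At small thresholds and at the exceptional ones we do not identify the minimax test.

Section~\ref{sec:prob} formulates the problems, and Section~\ref{sec:robust} states and discusses the results. Examples follow in Section~\ref{sec:ex} and concluding remarks in Section~\ref{sec:concl}. The proofs are collected in the appendix.

\section{Problem Statement}\label{sec:prob}
Observations $X_1,X_2,\ldots$ are i.i.d.\ with distribution $\nu$. Hypothesis $j\in\{0,1\}$ states that $\nu$ belongs to a given class $\clP_j$. A test consists of a stopping time $\tau$ and a decision $d\in\{0,1\}$ made at time $\tau$, and it may be randomized. We write $\Prob_\nu$ and $\Expect_\nu$ for probability and expectation under $\nu$.

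For the Bayesian criterion, fix a prior probability $\pi_0$ of hypothesis 1, a cost $c>0$ per observation, and error costs $w_0,w_1>0$. The robust Bayesian problem is
\begin{equation}\label{eq:bayes}
\min_{(\tau,d)}\ \sup_{\nu_0\in\clP_0,\ \nu_1\in\clP_1}
\Big\{(1-\pi_0)\big[c\Expect_{\nu_0}\tau+w_0\Prob_{\nu_0}(d=1)\big]
+\pi_0\big[c\Expect_{\nu_1}\tau+w_1\Prob_{\nu_1}(d=0)\big]\Big\}.
\end{equation}

For the Wald--Wolfowitz criterion, let $N_j(\tau)=\sup_{\nu\in\clP_j}\Expect_\nu\tau$, and consider tests with $N_0$ and $N_1$ finite. Given $\alpha$ and $\beta$, the robust problem is
\begin{equation}\label{eq:ww}
\begin{aligned}
&\text{minimize } N_0(\tau)\text{ and }N_1(\tau)\text{ simultaneously}\\
&\text{subject to }\sup_{\nu\in\clP_0}\Prob_\nu(d=1)\le\alpha,\quad
\sup_{\nu\in\clP_1}\Prob_\nu(d=0)\le\beta .
\end{aligned}
\end{equation}
The four suprema in \eqref{eq:ww} may be attained at four different distributions, and it is not evident that a simultaneous minimizer exists.

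We solve \eqref{eq:bayes} as a case of the following general problem. A hidden state $\theta_n\in\{0,1\}$ starts with $\Prob(\theta_0=1)=\pi_0$. At each time $n\ge0$, a policy chooses an action $u_n$ from a finite set, using $X_1,\ldots,X_n$, and pays $c_n(\theta_n,u_n)\in[0,\infty)$. Some actions are terminal and end the process. After any other action, $\theta_{n+1}$ is drawn from the row $K_n^{u_n}(\theta_n,\cdot)$ of a known transition matrix, and then $X_{n+1}$ is observed.

Each non-terminal action $u$ has its own classes $\clP_0^u,\clP_1^u$. An \emph{environment} $e$ specifies the conditional distribution of $X_{n+1}$ given $\theta_{n+1}$ and all earlier states, actions and observations. It is required only that this distribution belong to $\clP^{u_n}_{\theta_{n+1}}$. With $J(\phi,e)$ the expected total cost of a policy $\phi$, the problem is
\begin{equation}\label{eq:general}
\min_\phi\ \sup_e\ J(\phi,e).
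\end{equation}
Sequential testing corresponds to a constant state and three actions: sample, declare 0 and declare 1. The i.i.d.\ pairs in \eqref{eq:bayes} are particular environments.

\section{Robust sequential detection}\label{sec:robust}
\subsection{Least Favorable Distributions}
We use the condition of Veeravalli, Ba\c{s}ar and Poor \cite{vbp94}, on which \cite{uvm11} also rests.

\emph{Definition 1 (Joint stochastic boundedness):} Let $\nu_0^*\in\clP_0$ and $\nu_1^*\in\clP_1$ be mutually absolutely continuous, and let $L^*$ be a real-valued version of $\log(d\nu_1^*/d\nu_0^*)$. The classes are \emph{jointly stochastically bounded} by $(\nu_0^*,\nu_1^*)$ if, for all real $t$ and all $\nu_0\in\clP_0$, $\nu_1\in\clP_1$,
\[
\nu_0(L^*\ge t)\le\nu_0^*(L^*\ge t),\qquad \nu_1(L^*\ge t)\ge\nu_1^*(L^*\ge t).
\]
We then call $\nu_0^*$ and $\nu_1^*$ the LFDs.

The main examples are the neighborhoods of two nominal distributions $P_0,P_1$ given by
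\begin{equation}\label{eq:nbhd}
\clP_j=\{\nu:\ \nu(A)\ge(1-\epsilon_j)P_j(A)-\delta_j\ \text{ for all measurable }A\},
\end{equation}
where $\epsilon_j,\delta_j\ge0$ and $0<\epsilon_j+\delta_j<1$. These are contamination classes when $\delta_j=0$ and total variation balls when $\epsilon_j=0$. If the neighborhoods are small enough, they contain a mutually absolutely continuous pair $(\nu_0^*,\nu_1^*)$ with the following properties \cite{huber65,rieder77,hr09}. The function $L^*$ is a censored version of the nominal log-likelihood ratio, up to an additive constant. It takes all its values in a finite interval $[-\ell_-,\ell_+]$ with $\ell_\pm>0$, and
\begin{equation}\label{eq:huber}
\begin{aligned}
\nu_1^*(L^*>t)&=(1-\epsilon_1)P_1(L^*>t)-\delta_1, && -\ell_-\le t<\ell_+,\\
\nu_0^*(L^*<t)&=(1-\epsilon_0)P_0(L^*<t)-\delta_0, && -\ell_-<t\le\ell_+ .
\end{aligned}
\end{equation}
We call such a pair a \emph{Huber pair}. It bounds the classes in the sense of Definition~1, and the following lemma gives a more precise statement.

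\begin{lemma}\label{lem:coupling}
Let $(\nu_0^*,\nu_1^*)$ be a Huber pair for \eqref{eq:nbhd}, and let $\nu\in\clP_1$. There are random variables $Y^*\le Y^\nu$, distributed as $L^*(X)$ under $\nu_1^*$ and under $\nu$ respectively, such that
\[
Y^*<Y^\nu\quad\Longrightarrow\quad Y^*=-\ell_-\ \text{ or }\ Y^\nu=\ell_+ .
\]
The same holds for $\clP_0$ after exchanging the hypotheses, which replaces $L^*$ by $-L^*$.
\end{lemma}

For thresholds $a,b>0$, the SPRT for the LFDs is
\begin{equation}\label{eq:sprt}
\tau_{a,b}=\inf\{n\ge1:\ S_n\notin(-a,b)\},\qquad S_n=\sum_{i=1}^nL^*(X_i),
\end{equation}
with $d=1$ if $S_{\tau_{a,b}}\ge b$ and $d=0$ otherwise.

\subsection{Bayesian criterion}\label{sec:bayes}
Consider problem \eqref{eq:general}, and let each pair $(\clP_0^u,\clP_1^u)$ have LFDs $(\nu_0^{*u},\nu_1^{*u})$ with log-likelihood ratio $L^{*u}$. Let $e^*$ be the environment that always uses the LFDs. Under $e^*$, the posterior probability $\pi_n$ of $\{\theta_n=1\}$ obeys
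\begin{equation}\label{eq:filter}
\pi_{n+1}=T_n\big(\pi_n,u_n,L^{*u_n}(X_{n+1})\big),\qquad
T_n(\pi,u,z)=\frac{\bar\pi e^z}{\bar\pi e^z+1-\bar\pi},
\end{equation}
where $\bar\pi=\pi K_n^u(1,1)+(1-\pi)K_n^u(0,1)$. Our policy computes $\pi_n$ by \eqref{eq:filter} whatever the true environment is.

Let $V_n(\pi)$ be the least expected cost under $e^*$ from time $n$ on, when $\Prob(\theta_n=1)=\pi$. Since the costs are nonnegative and the action set is finite, there are Borel functions $\phi_k^*$ such that the policy $u_k=\phi^*_k(\pi_k)$ attains $V_n(\pi)$ from every starting point $(n,\pi)$ \cite[Chs.~9--10]{bs78}. Fix any such policy $\phi^*$. Let $R_n^j(\pi)\in[0,\infty]$ be its expected cost under $e^*$ from time $n$ on, when the recursion \eqref{eq:filter} is started at $\pi_n=\pi$ and the true state is $\theta_n=j$.

\begin{lemma}\label{lem:monotone}
If $V_n$ is finite on $[0,1]$, then $R_n^1$ is nonincreasing and $R_n^0$ is nondecreasing on $[0,1]$.
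\end{lemma}

This lemma takes the place of the pathwise monotonicity used in \cite{uvm11}.

\begin{theorem}\label{thm:general}
Assume that:
\begin{itemize}
\item[(i)] for each non-terminal action $u$, the classes $(\clP_0^u,\clP_1^u)$ are jointly stochastically bounded by $(\nu_0^{*u},\nu_1^{*u})$;
\item[(ii)] $V_n(\pi)<\infty$ for all $n$ and $\pi$.
\end{itemize}
Then, for every policy $\phi$ and every environment $e$,
\begin{equation}\label{eq:saddle}
J(\phi^*,e)\le J(\phi^*,e^*)\le J(\phi,e^*).
\end{equation}
In particular $\phi^*$ solves \eqref{eq:general}. The first inequality also holds conditionally on $\theta_0$.
\end{theorem}

In the testing problem, (ii) holds because one may stop at once. The policy $\phi^*$ can be taken to stop when $\pi_n$ leaves an open interval \cite{abg49,ww48}. Since $e^*$ is i.i.d.\ under each hypothesis, \eqref{eq:saddle} gives the following.

\begin{corollary}\label{cor:bayes}
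Let $(\clP_0,\clP_1)$ be jointly stochastically bounded. For every $\pi_0,c,w_0,w_1$, the Bayes test for the LFDs solves \eqref{eq:bayes}. This test is an SPRT of the form \eqref{eq:sprt}, unless it decides without sampling. Under each hypothesis, its risk is largest at the LFD.
\end{corollary}

Two remarks are worth making. First, the corollary is consistent with Huber's counterexamples. A distribution in $\clP_1$ can lengthen the test, but only by lowering its error probability by an amount that pays for the extra observations. Second, condition (i) cannot be weakened if \eqref{eq:saddle} is to hold for all problems and all $\phi^*$. Every rule $d=\mathbf 1\{L^*(X_1)\ge t\}$ is optimal under $e^*$ for some one-sample problem, and \eqref{eq:saddle} for these rules is Definition~1.

\subsection{Wald--Wolfowitz criterion}\label{sec:ww}
In \eqref{eq:ww} a gain in accuracy cannot be traded against a longer test, so a different argument is needed. We write $|\cdot|$ for the Lebesgue measure of a set.

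\begin{theorem}\label{thm:ww}
Assume that:
\begin{itemize}
\item[(i)] the classes are jointly stochastically bounded by $(\nu_0^*,\nu_1^*)$, and $L^*$ takes all its values in a finite interval $[-\ell_-,\ell_+]$;
\item[(ii)] there are $\kappa,r>0$ such that $\nu_1^*(L^*\in A)\ge\kappa|A|$ for all Borel sets $A\subset(-r,r)$;
\item[(iii)] either (a) the classes are the neighborhoods \eqref{eq:nbhd} and $(\nu_0^*,\nu_1^*)$ is a Huber pair, or (b) the law of $L^*(X)$ under $\nu_1^*$ has a bounded density.
\end{itemize}
Then there are constants $a_0,C$ and a set $\clE\subset[a_0,\infty)$, with
\[
|\clE\cap[A,\infty)|\le Ce^{-A/3}\qquad\text{for all }A\ge0,
\]
such that for all $a,b\in[a_0,\infty)\setminus\clE$,
\begin{equation}\label{eq:lfasn}
N_0(\tau_{a,b})=\Expect_{\nu_0^*}\tau_{a,b},\qquad N_1(\tau_{a,b})=\Expect_{\nu_1^*}\tau_{a,b}.
\end{equation}
For these thresholds the SPRT \eqref{eq:sprt} solves \eqref{eq:ww}, with $\alpha=\Prob_{\nu_0^*}(d=1)$ and $\beta=\Prob_{\nu_1^*}(d=0)$ its own worst-case error probabilities. In case (b) the set $\clE$ is empty.
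\end{theorem}

No relation between $a$ and $b$ is required. The idea of the proof is as follows. Let $\nu\in\clP_1$ raise the mean of $L^*$ by $\Delta$. Under a monotone coupling, the walk under $\nu$ reaches $b$ earlier than the walk under $\nu_1^*$, and the expected saving is at least of order $b\Delta$. Time is lost only when the walk under $\nu_1^*$ falls to $-a$ and the other walk does not. The probability of this is clearly at most $e^{-a}$, but that bound is useless for small $\Delta$. We show that it is at most $\Delta$ times a factor that is small for most $a$.

The crude bound does give a statement for all thresholds. Under (i), with $I=\Expect_{\nu_1^*}L^*(X_1)>0$, Step 2 of the proof shows that
\begin{equation}\label{eq:crude}
N_1(\tau_{a,b})\le\Expect_{\nu_1^*}\tau_{a,b}+e^{-a}(a+b+\ell_+)/I ,
\end{equation}
and similarly for $N_0$. However, \eqref{eq:lfasn} does not hold for all large thresholds, because censoring puts atoms in the law of $L^*$.

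\begin{proposition}\label{prop:fail}
Consider a Huber pair for \eqref{eq:nbhd} with $\delta_1=0$. Assume that $L^*$ takes values larger than $-\ell_-$ and arbitrarily close to it. For every integer $k\ge1$ and every $b>0$ there is $z>0$ such that
\[
N_1(\tau_{a,b})>\Expect_{\nu_1^*}\tau_{a,b}\qquad\text{for all }a\in(k\ell_--z,\ k\ell_-].
\]
\end{proposition}

\noindent\emph{Comparison with robust change detection.} In \cite{uvm11} each performance measure is separately monotone on every sample path. The LFDs are then least favorable at every threshold. With two absorbing boundaries, only the combination of delay and error that the rule optimizes is monotone for all parameters. The sample size alone is still largest at the LFDs for most large thresholds, but Proposition~\ref{prop:fail} shows that this depends on arithmetic properties of the threshold.

\section{Some examples}\label{sec:ex}
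\subsection{Contaminated Gaussian distributions}
Let $P_0=\mathcal N(-m,1)$ and $P_1=\mathcal N(m,1)$ with $m>0$, and denote their densities by $p_0,p_1$. Take $\delta_0=\delta_1=0$ and $\epsilon_0=\epsilon_1=\epsilon$, where $0<\epsilon<1-1/(2\Phi(m))$ and $\Phi$ is the standard normal distribution function. The Huber pair has densities
\[
(1-\epsilon)\max(p_0,e^{-\ell_0}p_1)\qquad\text{and}\qquad(1-\epsilon)\max(p_1,e^{-\ell_0}p_0),
\]
where $\ell_0>0$ makes them integrate to one. Thus $L^*(x)=\max\{-\ell_0,\min(2mx,\ell_0)\}$. Corollary~\ref{cor:bayes} and Theorem~\ref{thm:ww} both apply, and the exceptional thresholds can be located.

\begin{proposition}\label{prop:gauss}
In this example there is $a_0$ such that \eqref{eq:lfasn} holds, and the SPRT solves \eqref{eq:ww}, whenever $a,b\ge a_0$ and
\[
\dist(a,\ell_0\mathbb Z)\ge e^{-a/3},\qquad \dist(b,\ell_0\mathbb Z)\ge e^{-b/3}.
\]
\end{proposition}

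By Proposition~\ref{prop:fail}, \eqref{eq:lfasn} fails on an interval just below each positive multiple of $\ell_0$. So, for large thresholds, the validity of \eqref{eq:lfasn} is determined up to windows of exponentially small width.

\subsection{Change detection with two uncertainty classes}
Let the change-point $\Lambda$ have a geometric prior, and put $\theta_n=\mathbf 1\{\Lambda\le n\}$. Charge $c\,\theta_n$ for continuing and $1-\theta_n$ for stopping. The expected total cost is
\[
\Prob(\tau<\Lambda)+c\,\Expect(\tau-\Lambda)^+ ,
\]
and Shiryaev's rule \cite{shiryaev63} for the LFDs is optimal under $e^*$. By Theorem~\ref{thm:general}, it is exactly minimax for this risk when both the pre-change and the post-change distributions are uncertain. The Bayesian theorem of \cite{uvm11} treats the version with a false alarm constraint, and it requires a known pre-change distribution. As explained there, another pre-change distribution can increase the delay. Theorem~\ref{thm:general} shows that the reduction in false alarms always compensates for this.

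\subsection{A two-armed bandit}
One of two arms produces observations from $\clP_1$ and the other from $\clP_0$, and $\theta$ indicates which. Each of $N$ pulls costs one unit if the arm with class $\clP_0$ is chosen. For two known distributions, Feldman \cite{feldman62} showed that it is optimal always to pull the arm that is more likely to be the better one. If $(\clP_0,\clP_1)$ is jointly stochastically bounded, both actions satisfy condition (i) of Theorem~\ref{thm:general}, with log-likelihood ratios $L^*$ and $-L^*$. Hence Feldman's rule, with the posterior computed from the LFDs, is exactly minimax for every horizon and prior.

\section{Conclusion}\label{sec:concl}
The SPRT designed for the least favorable distributions is exactly minimax under the Bayesian criterion whenever the classes are jointly stochastically bounded. The same holds for the LFD-optimal policy in the general two-state problem \eqref{eq:general}. Under the Wald--Wolfowitz criterion and the conditions of Theorem~\ref{thm:ww}, Huber's test is exactly minimax for all large thresholds outside an exponentially small set. The saddle point can fail inside that set. Two questions are not answered here: the form of the minimax test for \eqref{eq:ww} at small or exceptional thresholds, and the extension to more than two hidden states.

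\appendix

\subsection{Proof of Lemma \ref{lem:coupling}}
Write $\epsilon=\epsilon_1$ and $\delta=\delta_1$, and let $[z]$ denote the unit mass at $z$. Let $Q$, $\mu$ and $\mu^*$ be the laws of $L^*(X)$ under $P_1$, $\nu$ and $\nu_1^*$. All three are carried by $[-\ell_-,\ell_+]$. By \eqref{eq:huber},
\[
\mu^*=(1-\epsilon)Q-\delta[\ell_+]+(\epsilon+\delta)[-\ell_-].
\]
By \eqref{eq:nbhd}, the positive part of $(1-\epsilon)Q-\mu$ has mass at most $\delta$, and it is dominated by $(1-\epsilon)Q$. Since $\delta<1-\epsilon$, we can enlarge it to a measure $\gamma\le(1-\epsilon)Q$ of mass exactly $\delta$. Then $\lambda=\mu-(1-\epsilon)Q+\gamma$ is a positive measure of mass $\epsilon+\delta$.

Let $\gamma'$ be the restriction of $\gamma$ to $[-\ell_-,\ell_+)$. Then $\gamma'+(\epsilon+\delta)[-\ell_-]\le\mu^*$, so we may transport $\mu^*$ as follows. Move mass $\epsilon+\delta$ from $-\ell_-$ to $\lambda$, move $\gamma'$ to $\ell_+$, and leave the rest in place. The result is
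\[
\mu^*-(\epsilon+\delta)[-\ell_-]+\lambda-\gamma'+\big(\delta-\gamma(\{\ell_+\})\big)[\ell_+]
=(1-\epsilon)Q+\lambda-\gamma=\mu .
\]
This transport plan is the required coupling. The argument for $\clP_0$ is symmetric. \qed

\subsection{Proof of Lemma \ref{lem:monotone}}
Drop the index $n$, and use the convention $0\cdot\infty=0$. The policy started from $\pi'$ is also available when the prior is $\pi$. Hence, for all $\pi,\pi'\in[0,1]$,
\begin{equation}\label{eq:proper}
(1-\pi)R^0(\pi)+\pi R^1(\pi)=V(\pi)\le(1-\pi)R^0(\pi')+\pi R^1(\pi').
\end{equation}
In particular $R^0$ is finite on $[0,1)$ and $R^1$ is finite on $(0,1]$.

Let $\pi<\pi'$, and suppose that $R^1(\pi)<R^1(\pi')$. Both numbers are then finite; call their difference $x>0$. If $\pi'=1$, this contradicts \eqref{eq:proper} with $\pi$ and $\pi'$ exchanged. If $\pi'<1$, then $y=R^0(\pi)-R^0(\pi')$ is finite. Applying \eqref{eq:proper} in both orders gives
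\[
\frac{\pi'}{1-\pi'}\,x\le y\le\frac{\pi}{1-\pi}\,x ,
\]
which is impossible. So $R^1$ is nonincreasing. Exchanging the two states gives the claim for $R^0$. \qed

\subsection{Proof of Theorem \ref{thm:general}}
The second inequality in \eqref{eq:saddle} is the optimality of $\phi^*$ under $e^*$. For the first, fix $n$ and $\pi$, and let $u=\phi_n^*(\pi)$. If $u$ is terminal, then $R_n^i(\pi)=c_n(i,u)$. Otherwise,
\begin{equation}\label{eq:rec}
R_n^i(\pi)=c_n(i,u)+\sum_{j=0}^1K_n^u(i,j)\int R_{n+1}^j\big(T_n(\pi,u,L^{*u}(x))\big)\,\nu_j^{*u}(dx).
\end{equation}
The map $z\mapsto T_n(\pi,u,z)$ is nondecreasing. By Lemma~\ref{lem:monotone}, the integrand in \eqref{eq:rec} is a nonincreasing function of $L^{*u}(x)$ when $j=1$, and a nondecreasing one when $j=0$. By Definition~1, the integral cannot increase if $\nu_j^{*u}$ is replaced by any member of $\clP_j^u$.

Now run $\phi^*$ in an arbitrary environment $e$. Let $C_n$ be the cost paid before time $n$. Put $M_n=C_n+R_n^{\theta_n}(\pi_n)$ if no terminal action was taken before time $n$, and $M_n=C_n$ otherwise. Condition first on the history up to time $n$ and on $\theta_{n+1}$, and then average over $\theta_{n+1}$. The preceding paragraph gives
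\[
\Expect[M_{n+1}\mid\theta_0,\ldots,\theta_n,X_1,\ldots,X_n]\le M_n .
\]
Since $C_n\le M_n$, we get $\Expect[C_n\mid\theta_0]\le R_0^{\theta_0}(\pi_0)$ for all $n$. By monotone convergence, the same bound holds for the total cost. The right side is the conditional cost under $e^*$, and averaging over $\theta_0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:ww}}
We first work under hypothesis 1. Fix $\nu\in\clP_1$. Let $(Y_i^*,Y_i^\nu)$, $i\ge1$, be i.i.d.\ pairs with $Y_i^*\le Y_i^\nu$, whose marginals are the laws of $L^*(X)$ under $\nu_1^*$ and $\nu$. In case (a) use the coupling of Lemma~\ref{lem:coupling}, and otherwise use the quantile coupling. Put
\[
\ell=\ell_-+\ell_+,\qquad Z_i=Y_i^\nu-Y_i^*\in[0,\ell],\qquad \Delta=\Expect Z_1 .
\]
Let $S_n^*$ and $S_n^\nu$ be the partial sums, let $D_n=S_n^\nu-S_n^*$, and let $\tau^*$ and $\tau^\nu$ be the exit times from $(-a,b)$. No constant below depends on $\nu$, $a$ or $b$.

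By (ii) the LFDs are distinct. So $I=\Expect Y_1^*>0$ and $\varrho=\Expect e^{-Y_1^*/2}<1$, while $\Expect e^{-Y_1^*}=1$. The maximal inequality for the martingale $e^{-S_n^*}$, and Markov's inequality, give
\begin{equation}\label{eq:tails}
\Prob\big(\inf_nS_n^*\le-y\big)\le e^{-y},\qquad \Prob(S_n^*\le-y)\le\varrho^ne^{-y/2}.
\end{equation}

\medskip\noindent\emph{Step 1: The error probability.}
If $S^*$ exits above, so does $S^\nu\ge S^*$. Hence $\Prob_\nu(d=0)\le\Prob_{\nu_1^*}(d=0)$. This is Huber's observation.

\medskip\noindent\emph{Step 2: The time lost.}
Define the event
\[
B=\{S_n^*\le-a<S_n^\nu\text{ for some }n\ge1\}.
\]
If $\tau^\nu>\tau^*$, then at time $\tau^*$ the walk $S^\nu$ is in $(-a,b)$ and $S^*$ has exited below, so $B$ occurs. From then on, $S^\nu$ exits no later than the time at which $S^*$ has risen by $a+b$. By Wald's identity, the mean of that time is at most $(a+b+\ell_+)/I$. The strong Markov property gives
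\begin{equation}\label{eq:loss}
\Expect(\tau^\nu-\tau^*)^+\le\Prob(B)\,(a+b+\ell_+)/I .
\end{equation}
Since $\Prob(B)\le e^{-a}$ by \eqref{eq:tails}, this proves \eqref{eq:crude}.

\medskip\noindent\emph{Step 3: The time saved.}
We show that there is $g>0$ such that, for all large $a$ and $b$,
\begin{equation}\label{eq:gain}
\Expect(\tau^*-\tau^\nu)^+\ge g\,b\,\Delta .
\end{equation}

We begin with an occupation bound. Let $a\ge1$ and $b>2(\ell_++r)$, and start the walk $S^*$ from a point of $[0,b/4]$. We claim that, for some constant $g_0>0$, the expected number of visits to any interval $H\subset[3b/4,b)$ before the exit time is at least $g_0|H|$.

By additivity it suffices to treat $H=[y,y+h)$ with $h\le r$. Wait until the walk first reaches $[y-\ell_+-r,\infty)$. By \eqref{eq:tails}, with probability at least $1/2$ it has not fallen to $-a$ by then. Its position $x$ at that time lies in $[y-\ell_+-r,\,y-r)$, so $H-x\subset[r,\ell_++2r]$.

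Fix an integer $k$ with $kr>\ell_++2r$. Let $f$ be the $k$-fold convolution of the indicator of $(0,r)$. It is continuous and positive on $(0,kr)$, so its minimum $f_0$ over $[r,\ell_++2r]$ is positive. By (ii), with probability at least $\kappa^kf_0h$, the next $k$ steps all lie in $(0,r)$ and take the walk into $H$. The walk does not exit during these steps. This proves the claim with $g_0=\kappa^kf_0/2$.

Now start both walks from $0$, and let $n_0=\lfloor b/(4\ell)\rfloor$. Then $S_n^*\le b/4$ for $n\le n_0$, and $D_{n_0}\le b/4$. Put
\[
G=\Big\{\min_{n\le n_0}S_n^*>-a,\ \ S^*_{n_0}\ge0\Big\}.
\]
If $n_0\le n<\tau^*$ and $S_n^*\ge b-D_{n_0}$, then $S_n^\nu\ge b$, so that $\tau^\nu\le n<\tau^*$. Thus $(\tau^*-\tau^\nu)^+$ is at least the number of visits of $S^*$ to $[b-D_{n_0},b)$ at times in $[n_0,\tau^*)$. Conditioning on the first $n_0$ pairs and using the occupation bound,
\[
\Expect(\tau^*-\tau^\nu)^+\ge g_0\,\Expect[D_{n_0}\mathbf 1_G]=g_0\sum_{i=1}^{n_0}\Expect[Z_i\mathbf 1_G].
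\]

For $i\le n_0$, consider the walk formed by $Y_1^*,\ldots,Y_{n_0}^*$ with $Y_i^*$ deleted. Let $G_i$ be the event that this walk stays above $\ell_--a$ and ends at or above $\ell_-$. Then $G_i\subset G$, and $G_i$ is independent of $Z_i$. By \eqref{eq:tails},
\[
\Prob(G_i)\ge1-e^{-(a-\ell_-)}-\varrho^{\,n_0-1}e^{\ell_-/2}\ge\tfrac12
\]
for large $a$ and $b$. Hence $\Expect[Z_i\mathbf 1_G]\ge\Delta/2$. Since $n_0\ge b/(8\ell)$ when $b\ge4\ell$, we obtain \eqref{eq:gain} with $g=g_0/(16\ell)$.

\medskip\noindent\emph{Step 4: A bound on $\Prob(B)$ that is linear in $\Delta$.}
If $S_n^*\le-a<S_n^*+D_n$, then the largest of $Z_1,\ldots,Z_n$ is at least $D_n/n$. Therefore
\begin{equation}\label{eq:union}
\Prob(B)\le\sum_{n\ge1}\sum_{i=1}^n\Prob(B_{n,i}),\qquad
B_{n,i}=\{-a-nZ_i<S_n^*\le-a\}.
\end{equation}
The variable $S'=S_n^*-Y_i^*$ is independent of $(Y_i^*,Z_i)$ and is distributed as $S^*_{n-1}$. On $B_{n,i}$ we have $Z_i>0$ and $S'\le\ell_--a$.

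Let $\mu^*$ be the law of $Y_1^*$, and let $\tilde\Prob$ make the steps of $S^*$ i.i.d.\ with law $\varrho^{-1}e^{-z/2}\mu^*(dz)$. For every Borel set $F\subset(-\infty,\ell_--a]$,
\begin{equation}\label{eq:tilt}
\Prob(S_n^*\in F)\le\varrho^ne^{-(a-\ell_-)/2}\,\tilde\Prob(S_n^*\in F).
\end{equation}

\emph{Case (b).} Under $\tilde\Prob$ a single step has a density bounded by some $M$, and hence so does every nonempty sum of steps. Given $(Y_i^*,Z_i)$, the event $B_{n,i}$ confines $S'$ to an interval of length $nZ_i$. Also $B_{1,1}$ is empty when $a>\ell_-$. So \eqref{eq:union} and \eqref{eq:tilt} give $\Prob(B)\le\eta(a)\Delta$, with
\[
\eta(a)=Me^{-(a-\ell_-)/2}\sum_{n\ge2}n^2\varrho^{\,n-1}.
\]

\emph{Case (a).} On $B_{n,i}$, Lemma~\ref{lem:coupling} leaves two possibilities. If $Y_i^*=-\ell_-$, then
\[
S'-(\ell_--a)=S_n^*+a\in(-nZ_i,0].
\]
If $Y_i^*+Z_i=\ell_+$, then
\[
S'-(-\ell_+-a)=S_n^*+a+Z_i\in(-(n-1)Z_i,Z_i].
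\]
In both cases $S'$ is within $nZ_i$ of one of two points that do not depend on $\nu$. For $n\ge0$ define
\[
m_n(a)=\sup_{y>0}\frac1y\,\Prob\Big(S_n^*\le\ell_--a,\ \ \dist\big(S_n^*,\{\ell_--a,\,-\ell_+-a\}\big)\le y\Big).
\]
Conditioning on $(Y_i^*,Z_i)$ gives $\Prob(B_{n,i})\le n\Delta\,m_{n-1}(a)$. Hence $\Prob(B)\le\eta(a)\Delta$, with
\begin{equation}\label{eq:eta}
\eta(a)=\sum_{n\ge0}(n+1)^2m_n(a).
\end{equation}

\medskip\noindent\emph{Step 5: The exceptional set.}
If $b\ge\max(1,\ell_+)$, then $a+b+\ell_+\le b(a+2)$. By \eqref{eq:loss} and \eqref{eq:gain}, for large $a$ and $b$ we have $\Expect\tau^\nu\le\Expect\tau^*$ for every $\nu\in\clP_1$, provided that
\begin{equation}\label{eq:good}
\eta(a)\le gI/(a+2).
\end{equation}
In case (b), \eqref{eq:good} holds for all large $a$.

In case (a) we use the Hardy--Littlewood inequality \cite[Thm.~7.4]{rudin87}. For a finite measure $\sigma$ on $\mathbb R$, put $\mathcal M\sigma(x)=\sup_{y>0}\sigma([x-y,x+y])/(2y)$. The inequality states that $|\{\mathcal M\sigma>t\}|\le3\sigma(\mathbb R)/t$.

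Fix an integer $A\ge0$, and let $\sigma_n$ be the law of $S_n^*$ restricted to $(-\infty,\ell_--A]$. For $a\in[A,A+1]$,
\[
m_n(a)\le2\mathcal M\sigma_n(\ell_--a)+2\mathcal M\sigma_n(-\ell_+-a).
\]
Bounding the mass of $\sigma_n$ by \eqref{eq:tails}, we get
\[
|\{a\in[A,A+1]:\ m_n(a)>t\}|\le24\,\varrho^ne^{-(A-\ell_-)/2}/t .
\]
Let $\Gamma=\sum_{n\ge0}(n+1)^2\varrho^{n/2}$ and $t_n=gI\varrho^{n/2}/(\Gamma(A+3))$. If $m_n(a)\le t_n$ for all $n$, then \eqref{eq:good} holds. So the set of $a\in[A,A+1]$ that violate \eqref{eq:good} has measure at most
\[
\frac{24\,\Gamma\,(A+3)\,e^{-(A-\ell_-)/2}}{gI\,(1-\sqrt\varrho)} .
\]
Summing over unit intervals shows that the violating $a$ beyond any level $A$ have measure $O(e^{-A/3})$.

\medskip\noindent\emph{Step 6: Conclusion.}
Exchanging the hypotheses replaces $L^*$ by $-L^*$ and interchanges $a$ and $b$. Conditions (i)--(iii) are preserved, because the law of $L^*(X)$ under $\nu_0^*$ is $e^{-z}\mu^*(dz)$. Steps 1--5 therefore apply to $\clP_0$ as well, and give a second exceptional set, this time for $b$. Take $a_0$ large enough for both hypotheses, and let $\clE$ be the union of the two sets intersected with $[a_0,\infty)$. Since $\nu_j^*\in\clP_j$, this proves \eqref{eq:lfasn}. Step 1 shows that the SPRT meets the constraints in \eqref{eq:ww}.

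It remains to prove optimality. The Wald--Wolfowitz theorem \cite{ww48} concerns two simple i.i.d.\ hypotheses. It states that any test with finite expected sample sizes, whose two error probabilities are no larger than those of an SPRT, has expected sample sizes no smaller than those of the SPRT under both hypotheses. Let $(\tau,d)$ be feasible for \eqref{eq:ww}. Its error probabilities under $\nu_0^*$ and $\nu_1^*$ are at most $\alpha$ and $\beta$. Hence, for $j=0,1$,
\[
N_j(\tau)\ge\Expect_{\nu_j^*}\tau\ge\Expect_{\nu_j^*}\tau_{a,b}=N_j(\tau_{a,b}).\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:fail}}
Choose a point $x$ with $L^*(x)=-\ell_-+z$ and $0<z<\ell_-$. Let $\nu$ be the mixture of $P_1$, with weight $1-\epsilon_1$, and the unit mass at $x$, with weight $\epsilon_1$. Then $\nu\in\clP_1$. Couple the two walks as follows. Each step is marked independently with probability $\epsilon_1$. On a marked step, $Y_i^*=-\ell_-$ and $Y_i^\nu=-\ell_-+z$. On an unmarked step, $Y_i^*=Y_i^\nu$ has the law of $L^*(X)$ under $P_1$.

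Let $a\in(k\ell_--z,k\ell_-]$. If the first $k$ steps are marked, then $\tau^*=k<\tau^\nu$. Hence $\Expect(\tau^\nu-\tau^*)^+\ge\epsilon_1^k$.

Let $T^*$ and $T^\nu$ be the first times at which the two walks reach $[b,\infty)$. If $\tau^\nu<\tau^*$, then $S^\nu$ has exited above. So $(\tau^*-\tau^\nu)^+\le T^*-T^\nu$, and the right side does not depend on $a$. It vanishes as soon as $zT^*<b-\max_{n<T^*}S_n^*$. Since $\Expect T^*<\infty$, dominated convergence gives $\Expect(T^*-T^\nu)\to0$ as $z\to0$. For small enough $z$ we therefore have $\Expect\tau^\nu>\Expect\tau^*$. \qed

\subsection{Proof of Proposition \ref{prop:gauss}}
Here $\ell_-=\ell_+=\ell_0$. Under $\tilde\Prob$, a step either equals $\pm\ell_0$ or, conditionally on not doing so, has a density bounded by some $M$. Condition on which steps equal $\pm\ell_0$ and on their values. Then $S_n^*$ either lies in $\ell_0\mathbb Z$ or has a density bounded by $M$.

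The set of points within $y$ of $\{\ell_0-a,-\ell_0-a\}$ has measure at most $4y$. It meets $\ell_0\mathbb Z$ only if $y\ge\dist(a,\ell_0\mathbb Z)$. By \eqref{eq:tilt},
\[
m_n(a)\le\varrho^ne^{-(a-\ell_0)/2}\Big(4M+\frac1{\dist(a,\ell_0\mathbb Z)}\Big).
\]
If $\dist(a,\ell_0\mathbb Z)\ge e^{-a/3}$, then \eqref{eq:eta} gives $\eta(a)=O(e^{-a/6})$. So \eqref{eq:good} holds for all large such $a$. The same argument applies to $b$ under hypothesis 0, and Step 6 above completes the proof. \qed

\end{document}
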